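\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\norm}[1]{\lVert #1\rVert}

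\title{Moderate Deviations for Nonlinear Hawkes Processes\\
with Long Memory, Inhibition and Steep Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intensity of a nonlinear Hawkes process is obtained by convolving its past with a kernel $h$ and applying an $L$-Lipschitz rate function $\phi$. Wang and Zhu recently proved a functional moderate deviation principle when $L\norm h_1<1$, the rate is positive, nondecreasing and sublinear, and the kernel is nonnegative, continuous, nonincreasing and has a first moment. We show that the condition $L\norm h_1<1$ suffices by itself, on every moderate scale. We then remove that condition too. For an arbitrary Lipschitz constant, it is enough that $\phi$ has subcritical growth and that $|h|$ has a bounded monotone envelope with a first moment. If $\phi$ is bounded away from zero, the tail of the envelope need only be square integrable. The proof combines a block coupling, performed conditionally on a dominating linear process, with a Peierls estimate. A percolation example shows that, for rates that may vanish, the first moment cannot be replaced by any lower moment.
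\end{abstract}

\noindent\textbf{Keywords.} Nonlinear Hawkes process; moderate deviations; inhibition; long memory; block coupling; Clark--Ocone formula.

\medskip
\noindent\textbf{MSC 2020.} Primary 60F10; secondary 60G55, 60K35.

\section{Introduction and main results}

\subsection{Hawkes processes}

For a simple point process $N$ on $\R$, let $\cF_t$ be the $\sigma$-field generated by its points in $(-\infty,t]$, and put $N_t=N(0,t]$. We call $N$ a \emph{nonlinear Hawkes process} with \emph{rate function} $\phi$ and \emph{kernel} $h$ if its stochastic intensity is
\begin{equation}\label{eq:model}
 \lambda_t=\phi\Big(\int_{(-\infty,t)}h(t-s)N(\dd s)\Big).
\end{equation}
An affine rate and a nonnegative kernel give the linear model of Hawkes \cite{Hawkes}, which is a Poisson cluster process \cite{HO}. Nonlinear rates allow for saturation, and negative values of $h$ describe inhibition. In either case the cluster structure is lost.

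Br\'emaud and Massouli\'e \cite{BM} constructed a unique stationary version when $\phi$ is $L$-Lipschitz and $L\norm h_1<1$. They also treated bounded Lipschitz rates when $h$ has a first moment. For $h\ge0$ and nondecreasing Lipschitz $\phi$, Karabash \cite{Karabash} proved stability under a first moment and a subcritical linear bound on $\phi$, with no restriction on $L$.

\subsection{Large and moderate deviation principles}

Random elements $Y_t$ of a metric space satisfy a \emph{large deviation principle} (LDP) with speed $v_t$ and good rate function $I$ if $I$ has compact level sets and, for every measurable $A$,
\[
 -\inf_{A^\circ}I\le\liminf_{t\to\infty}\frac{\log\Pp(Y_t\in A)}{v_t}
 \le\limsup_{t\to\infty}\frac{\log\Pp(Y_t\in A)}{v_t}\le-\inf_{\overline A}I;
\]
see \cite{DZ}. A \emph{moderate deviation principle} (MDP) is an LDP with speed $b_t^2/t$ for centered counts divided by $b_t$, where
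\begin{equation}\label{eq:scale}
 b_t/\sqrt t\to\infty,\qquad b_t/t\to0 .
\end{equation}

For linear Hawkes processes the MDP is due to Zhu \cite{ZhuMDP}, and its functional form to Gao and Wang \cite{GW}. For nonlinear processes, Zhu proved a functional central limit theorem \cite{ZhuCLT} and a process-level LDP for sublinear rates \cite{ZhuLDP}. Central limit theorems under other hypotheses were obtained by renewal methods \cite{Raad,CCC} and by the Malliavin--Stein method \cite{CMR,Massat}. The paper \cite{CCC} also gives large deviations for compactly supported kernels with inhibition. Moderate deviations about a hydrodynamic limit, which is a different asymptotic regime, are studied in \cite{GWZ}.

The closest earlier work is that of Wang and Zhu \cite{WZ}, who proved the functional MDP for a fixed nonlinear process on all scales \eqref{eq:scale}. They construct a corrector, which uses a first moment of $h$. They control the bracket of the resulting martingale by the process-level LDP, which uses sublinearity of $\phi$. Their couplings use monotonicity and $L\norm h_1<1$. Table~\ref{tab} compares their hypotheses with ours.

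\begin{table}[ht]
\caption{Hypotheses for the functional MDP. The rate is $L$-Lipschitz throughout, and $H$ is the tail integral of $|h|$ or of its envelope.}\label{tab}
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
 & \textbf{Stability} & \textbf{Rate function} & \textbf{Kernel}\\
\midrule
\cite{WZ} & $L\norm h_1<1$ & positive, nondecreasing, & nonnegative, continuous,\\
 & & sublinear & nonincreasing, $H\in L^1$\\
Assumption~\ref{C} & $L\norm h_1<1$ & no condition & no condition\\
Assumption~\ref{G}(a) & subcritical growth & no condition & monotone envelope, $H\in L^1$\\
Assumption~\ref{G}(b) & subcritical growth & $\inf\phi>0$ & monotone envelope, $H\in L^2$\\
\bottomrule
\end{tabular}
\end{table}

We use two methods. Under contraction we keep the add-one response of \cite{WZ}, which exists even when the corrector does not. We replace the process-level LDP by a concentration inequality derived from the Clark--Ocone formula. This use of the formula goes back to Wu \cite{Wu}; see \cite{Massat2} for a recent application to Hawkes intensities.

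Without contraction we condition on a dominating linear process, so that $N$ becomes a binary chain in a random environment. On long blocks this chain is contractive on average, and a Peierls argument bounds the number of discrepancies between two copies. The argument draws on finite-size criteria \cite{DS}, on disagreement percolation \cite{vdBM}, and on block couplings for $g$-measures \cite{JOP}. Our condition $H\in L^2$ is the analogue of the square-summability condition of Johansson and \"Oberg \cite{JO}. We then cut the process into independent pieces. Deducing an MDP from such a splitting is an idea of Tsirelson \cite{Tsirelson}. Here the error per cut is unbounded, and we control all the cuts at once in order to reach every scale in \eqref{eq:scale}.

\subsection{Model and assumptions}

Throughout, $\phi:\R\to[0,\infty)$ is $L$-Lipschitz and $h:(0,\infty)\to\R$ is integrable. A \emph{solution} is a simple point process with intensity \eqref{eq:model} whose mean measure is bounded by a multiple of Lebesgue measure. We assume one of the following two conditions.

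\begin{assumption}[Contraction]\label{C}
We have $\rho:=L\norm h_1<1$.
\end{assumption}

\begin{assumption}[Subcritical growth]\label{G}
There are $a,\beta\ge0$ with $\phi(z)\le a+\beta z^+$ for all $z$ and $\beta\norm{h^+}_1<1$. Moreover, $|h|\le k$ for a bounded, nonincreasing, integrable function $k$ on $[0,\infty)$, and $H(t):=\int_t^\infty k$ satisfies either
\[
 \text{\rm(a)}\quad H\in L^1,\qquad\text{or}\qquad
 \text{\rm(b)}\quad H\in L^2\ \text{ and }\ \inf\phi>0 .
\]
\end{assumption}

Under Assumption~\ref{C} we define $H$ by taking $k=|h|$. In both cases we set
\[
 \delta(T)=1+\int_0^TH(s)\dd s .
\]
Always $\delta(T)=o(T)$. Under Assumption~\ref{G} we have $H\in L^2$, and hence $\delta(T)=o(\sqrt T)$.

\begin{remark}[Comparison of hypotheses]
The hypotheses of \cite{WZ} imply both assumptions, once $\phi$ is extended by $\phi(0)$ to the negative axis. The condition $H\in L^1$ says that $\int tk(t)\dd t<\infty$, while $H\in L^2$ already follows from $\int t^{1/2}k(t)\dd t<\infty$. For $h(t)$ proportional to $(1+t)^{-1-\alpha}$, the result of \cite{WZ} requires contraction and $\alpha>1$. Assumption~\ref{C} allows every $\alpha>0$. Assumption~\ref{G} allows $\alpha>1/2$ with any sublinear Lipschitz rate bounded away from zero, however steep. It also covers $\phi(z)=(a+z)^+$ with $\norm{h^+}_1<1$ and arbitrarily strong inhibition, provided the envelope has a first moment.
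\end{remark}

For a locally integrable $\psi:(0,\infty)\to\R$, let $N^\psi$ be the process on $(0,\infty)$ with intensity
\[
 \lambda^\psi_t=\phi\Big(\psi(t)+\int_{(0,t)}h(t-s)N^\psi(\dd s)\Big),
 \qquad\text{and put } m_\psi(t)=\E\lambda_t^\psi .
\]
It does not explode, by comparison with a subcritical linear process. The process with empty history is $N^0$. If $N$ is a solution, its future after time $s$, given $\cF_s$, is a shifted copy of $N^{\psi_s}$, where
\[
 \psi_s(u)=\int_{(-\infty,s)}h(s+u-v)N(\dd v).
\]
The space $D[0,1]$ carries the uniform metric and the $\sigma$-field generated by the coordinates. The constants $c,C>0$ may change from line to line.

\subsection{Main results}

The main theorem gives the conclusion of \cite[Theorem 1.4]{WZ} under either assumption.

\begin{theorem}[Functional moderate deviations]\label{thm:main}
Let Assumption~\ref{C} or Assumption~\ref{G} hold. There is exactly one solution $N$ in law. It is stationary, with mean intensity $\mu$, and the limit $\sigma^2=\lim_{t\to\infty}t^{-1}\Var N_t$ exists and is finite. If $\phi(0)=0$, then $N$ is empty. If $\phi(0)>0$, then $\sigma^2>0$ and, for every $b_t$ satisfying \eqref{eq:scale}, the paths
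\[
 Y_t(u)=\frac{N_{tu}-\mu tu}{b_t},\qquad0\le u\le1,
\]
satisfy the LDP in $D[0,1]$ with speed $b_t^2/t$ and good rate function
\[
 \cI(f)=\begin{cases}\dfrac1{2\sigma^2}\displaystyle\int_0^1\dot f(s)^2\dd s,& f\text{ absolutely continuous},\ f(0)=0,\\[1ex]
 \infty,&\text{otherwise}.\end{cases}
\]
\end{theorem}

Existence and uniqueness under Assumption~\ref{C} are essentially \cite[Theorem 1]{BM}. We have not found them in the literature under Assumption~\ref{G}(b).

The variance formula of \cite[Theorem 1.5]{WZ} holds in the whole contractive class.

\begin{theorem}[Response formula]\label{thm:variance}
Under Assumption~\ref{C}, the integral $\Gamma(\psi)=\int_0^\infty(m_{\psi+h}-m_\psi)(u)\dd u$ converges absolutely, $|\Gamma|\le\rho/(1-\rho)$, and
\[
 \sigma^2=\E\big[\lambda_0(1+\Gamma(\psi_0))^2\big].
\]
\end{theorem}

With long memory, the initial condition can be felt on moderate scales.

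\begin{corollary}[Empty history]\label{cor:empty}
Let Assumption~\ref{C} or Assumption~\ref{G} hold, with $\phi(0)>0$. If $b_t$ satisfies \eqref{eq:scale} and $\delta(t)=o(b_t)$, then $(N^0_{tu}-\mu tu)/b_t$ satisfies the same LDP. The last condition is automatic when $H\in L^2$, in particular under Assumption~\ref{G}.
\end{corollary}

\begin{remark}[The linear model]
Let $\phi(z)=1+z^+$ and $h\ge0$. A stationary solution has $\mu=1+\mu\norm h_1$, so the constant $1$ in both assumptions is optimal. When $\norm h_1<1$, the renewal equation for $m_0$ gives $\mu t-\E N_t^0\ge\mu\int_0^t\int_s^\infty h(u)\dd u\dd s$, and the cluster representation gives $\Var N^0_t=O(t)$. So the condition $\delta(t)=o(b_t)$ cannot be weakened under Assumption~\ref{C}.
\end{remark}

Once contraction is given up, some condition on the tail of the kernel is needed.

\begin{theorem}[Optimality of the first moment]\label{thm:sharp}
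Let $0<\alpha<1$, $\phi(z)=1-e^{-z^+}$ and $h(t)=\Lambda\min(1,t^{-1-\alpha})$. For large $\Lambda$ there is, besides the empty solution, a stationary solution with $\mu>0$. For this solution and any $t^{1-\alpha/2}\ll b_t\ll t$, the paths $Y_t$ satisfy no LDP with speed $b_t^2/t$ and a good rate function.
\end{theorem}

This example meets every requirement of Assumption~\ref{G}(a) except $H\in L^1$, and it has $H\in L^p$ for $p>1/\alpha$. Thus $L^1$ cannot be replaced there by any $L^p$ with $p>1$. The example has $\phi(0)=0$, and we do not prove that the exponent $2$ in (b) is optimal.

Section~\ref{sec:coupling} contains the coupling estimates and the existence of the long-run variance. Section~\ref{sec:laplace} computes exponential moments and proves the results above. Section~\ref{sec:conclusion} lists what remains open.

\section{Coupling estimates}\label{sec:coupling}

\subsection{Domination and the cost of forgetting}

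Let $\Pi$ be a unit Poisson measure on $\R\times\R_+$. We use two facts from \cite{BM}. First, a point process with intensity $\lambda$ can be realized on an extended space as $N(\dd t)=\Pi(\dd t\times[0,\lambda_t])$, where $\Pi$ is Poisson for a filtration $(\cG_t)$ containing $(\cF_t)$. Second, under Assumption~\ref{C} this equation has a stationary solution of finite intensity that is adapted to the filtration generated by $\Pi$.

Let $\bar N$ be the stationary linear process built in this way from $\Pi$, with intensity
\[
 \bar\lambda_t=\bar a+\int_{(-\infty,t)}\bar h(t-s)\bar N(\dd s).
\]
Under Assumption~\ref{C} take $\bar a=\phi(0)+1$ and $\bar h=L|h|$. Under Assumption~\ref{G} take $\bar a=(1+\kappa)(a+1)$ and $\bar h=(1+\kappa)\beta h^+$, with $\kappa>0$ so small that $\norm{\bar h}_1<1$. The cluster computation in the next lemma is that of \cite[Lemma 2.2]{WZ}.

\begin{lemma}[Linear domination]\label{lem:dom}
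Every solution realized from $\Pi$ satisfies $\lambda\le\bar\lambda$ almost everywhere and $N\le\bar N$. There are $c_0,C_0>0$ such that
\begin{equation}\label{eq:barN}
 \log\E\exp\int w\dd\bar N\le C_0\int w(s)\dd s\qquad\text{whenever }0\le w\le c_0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $d(t)=\E(\lambda_t-\bar\lambda_t)^+$ is essentially bounded and is the mean density of $(N-\bar N)^+$. Hence $d\le\bar h*d$, and $d=0$ because $\norm{\bar h}_1<1$.

By \cite{HO}, $\bar N$ is a Poisson cluster process with immigration rate $\bar a$. The cluster size $\Sigma$ is the total progeny of a subcritical Poisson branching process, so $\E[\Sigma e^{c_0\Sigma}]<\infty$ for small $c_0$. If $T_j$ are the points of a cluster rooted at $0$, the left side of \eqref{eq:barN} equals
\[
 \bar a\int\E\big[e^{\sum_jw(x+T_j)}-1\big]\dd x\le\bar a\,\E[\Sigma e^{c_0\Sigma}]\int w .\qedhere
\]
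\end{proof}

The main result of this section bounds the number of points that change when part of the past is erased. We write $|N-N'|$ for the point process of discrepancies.

\begin{proposition}[Cost of forgetting]\label{prop:forget}
Under either assumption there is exactly one solution $N$ in law. There are $c,C>0$ and an integer $R\ge1$ with the following properties.
\begin{itemize}
\item[\rm(i)] Let $\ell,T\in R\N\cup\{\infty\}$, not both infinite, and put $\psi'(u)=\int_{(-\infty,-\ell]}h(u-v)N(\dd v)$, so that $\psi'=0$ if $\ell=\infty$. One can couple $N$ with a process $N'$ that has the law of $N^{\psi'}$ given $\cF_0$, in such a way that
\[
 \log\E e^{c|N-N'|(0,T]}\le C\delta(\ell\wedge T).
\]
\item[\rm(ii)] Let Assumption~\ref{G} hold and $T\in R\N$. One can couple $N$ with a process $N'$ whose restrictions to $(iT,(i+1)T]$, $i\ge0$, are independent shifted copies of $N^0|_{(0,T]}$, in such a way that
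\[
 \log\E e^{c|N-N'|(0,nT]}\le Cn\delta(T),\qquad n\ge1 .
\]
\end{itemize}
\end{proposition}

Uniqueness has two immediate consequences. A shift of a solution is a solution, so $N$ is stationary. Conditioning on an event of positive probability in $\cF_{-\infty}=\bigcap_t\cF_t$ also gives a solution, so $\cF_{-\infty}$ is trivial.

\begin{proof}[Proof under Assumption~\ref{C}]
Realize an arbitrary solution from $\Pi$ and compare it with the solution of \cite{BM}. The mean absolute difference $d$ of the intensities is essentially bounded and satisfies $d\le L|h|*d$. So $d=0$.

For (i), take $R=1$ and drive $N'$ by $\Pi$. The intensity of $D=|N-N'|$ at time $t$ is at most $L|\psi_0-\psi'|(t)+\int_{(0,t)}\bar h(t-s)D(\dd s)$. Given $\cF_0$, it is therefore stochastically dominated by a linear process with immigration rate $L|\psi_0-\psi'|$. This gives
\[
 \E[e^{cD(0,T]}\mid\cF_0]\le\exp\Big((\E e^{c\Sigma}-1)L\int w\dd\bar N\Big),
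 \qquad w(v)=\1_{(-\ell,0]}(v)\int_0^T|h(u-v)|\dd u .
\]
Here $w\le\norm h_1$ and $\int w\le\delta(\ell\wedge T)$. For small $c$ we conclude by \eqref{eq:barN}.
\end{proof}

\subsection{Block coupling without contraction}

In this subsection Assumption~\ref{G} holds. Put $p=1$ in case (a) and $p=2$ in case (b), so that $H\in L^p$.

Given $\bar N$, consider the following \emph{acceptance rule}. Visit the points $s$ of $\bar N$ in increasing order and keep $s$ with probability $\phi(z_s)/\bar\lambda_s$, where $z_s$ is the sum of $h(s-v)$ over the kept points $v<s$. The rule can be started at any time from any subset of the earlier points of $\bar N$. Almost surely all these sums converge absolutely, because $k$ is monotone and integrable. Whichever points have been kept,
\begin{equation}\label{eq:margin}
 (1+\kappa)(\phi(z_s)+1)\le\bar\lambda_s .
\end{equation}

The points $(s,z)$ of $\Pi$ that make up $\bar N$ after a time $s_0$ have rescaled heights $z/\bar\lambda_s$ that are independent and uniform, and independent of $\bar N$ and $\cG_{s_0}$. By Lemma~\ref{lem:dom}, every solution therefore follows the acceptance rule given $\bar N$. Conversely, start the rule at $s_0$ from a subset that depends on $\bar N$ only through its points up to $s_0$. After averaging over $\bar N$, the kept points have intensity $\phi(z_t)$ for $t>s_0$.

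The first estimate compares two runs of the rule on one interval.

\begin{lemma}[One block]\label{lem:block}
Run the rule on a bounded interval $B$ from two pasts $\omega,\omega'\le\bar N$. Put $\Delta_s=|\int h(s-v)(\omega-\omega')(\dd v)|$ and $\Delta=(\sum_{s\in\bar N\cap B}\Delta_s^p)^{1/p}$. Given $\bar N$, the total variation distance between the two outcomes is at most
\[
 \min\big\{C_1\Delta,\ 1-\tfrac12e^{-C_1\Delta^p}\big\},
\]
where $C_1$ is a constant that does not depend on $B$, $\bar N$ or the pasts.
\end{lemma}

\begin{proof}
If the runs agree in $B$ before $s$, their acceptance probabilities $x,x'$ at $s$ satisfy $|x-x'|\le L\Delta_s/\bar\lambda_s$. By \eqref{eq:margin}, $\bar\lambda_s\ge1$ and $x,x'\le1/(1+\kappa)$.

For $p=1$, use common uniform variables. The runs agree with probability at least $\prod_s(1-\min\{L\Delta_s,(1+\kappa)^{-1}\})$. This is at least $1-L\Delta$, and at least $\exp(-L\Delta(1+\kappa)/\kappa)$.

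For $p=2$, \eqref{eq:margin} gives $x'(1-x')\ge\inf\phi/\bar\lambda_s^2$. The relative entropy of the two Bernoulli laws is at most $(x-x')^2/(x'(1-x'))\le L^2\Delta_s^2/\inf\phi$. By the chain rule, the relative entropy $\mathsf K$ of the two outcomes is at most $L^2\Delta^2/\inf\phi$. The total variation distance is at most $\sqrt{\mathsf K/2}$ and at most $1-\frac12e^{-\mathsf K}$; see \cite[Section 2.4]{Tsybakov}.
\end{proof}

For an integer $R\ge1$, put $B_j=(jR,(j+1)R]$, $n_j=\bar N(B_j)$ and $x_j=1+n_j/R$. Define
\[
 \gamma_1=1,\qquad\gamma_m=C_1R^{1+1/p}k((m-1)R)\quad(m\ge2).
\]
Since $k$ is nonincreasing and $H$ is a nonincreasing function in $L^p$,
\begin{gather}
 \varepsilon_R:=\sum_{m\ge2}\gamma_m\le3C_1R^{1/p}H(R/2)\longrightarrow0\qquad(R\to\infty),\label{eq:epsR}\\
 \sum_{m\ge1}\gamma_m\min(m,n)\le C_R\,\delta(nR),\qquad n\ge1.\label{eq:gammasum}
\end{gather}
So distant blocks have a small total influence. The next lemma shows that the influence of the adjacent block is usually bounded away from one, uniformly in $R$.

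\begin{lemma}[Influence coefficients]\label{lem:influence}
There are $\vartheta\in(0,1)$, independent of $R$, and functions $W_{ji}\ge0$ of $\bar N$, for $j<i$, with the following properties. If two pasts before $B_i$ differ only in the blocks $B_j$, $j\in J$, then the outcomes on $B_i$ are at total variation distance at most $\sum_{j\in J}W_{ji}$. Moreover, $W_{ji}=\gamma_{i-j}x_ix_j$ for $i\ge j+2$, and
\begin{equation}\label{eq:short}
 \Big\|\prod_{i\in A}W_{i-1,i}\Big\|_3\le\vartheta^{|A|}\qquad\text{for every finite }A\subset\mathbb Z .
\end{equation}
\end{lemma}

\begin{proof}
By the triangle inequality we may treat $j=i-1$ and $j\le i-2$ separately. For the distant blocks, $\Delta\le n_i^{1/p}\sum_jn_jk((i-j-1)R)$, and Lemma~\ref{lem:block} gives the stated coefficients.

Call $i$ \emph{good} if $\bar N(iR-l,iR+l]\le Kl$ for $l=1,\dots,R$. For any choice of $l_i\le R$, $i\in A$, the intervals $(iR-l_i,iR+l_i]$ cover each point at most twice. Apply \eqref{eq:barN} to $c_0/2$ times the sum of their indicators, and sum over the choices. For a large $K$, independent of $R$,
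\[
 \Pp(\text{no }i\in A\text{ is good})\le\Big(\sum_{l\ge1}e^{-c_0(K/2-C_0)l}\Big)^{|A|}\le2^{-|A|}.
\]

If $i$ is good, at most $K(x+1)$ points of $\bar N\cap(B_{i-1}\cup B_i)$ lie within distance $x$ of $iR$. For nonincreasing $g\ge0$, the sum of $g(|s-iR|)$ over these blocks is thus at most $K(g(0)+\int_0^\infty g)$. Suppose the pasts differ only in $B_{i-1}$. Taking $g=k(u+\cdot)$ gives $\Delta_{iR+u}\le K(k+H)(u)$. Taking $g=(k+H)^p$ then gives
\[
 \Delta^p\le K':=K^{p+1}\big((k(0)+H(0))^p+\norm{k+H}_p^p\big)<\infty .
\]
Put $\kappa_1=\frac12e^{-C_1K'}$. By Lemma~\ref{lem:block} we may take $W_{i-1,i}=1-\kappa_1+\kappa_1\1_{\{i\text{ is not good}\}}$. Expanding the product gives $\E\prod_AW_{i-1,i}\le(1-\kappa_1/2)^{|A|}$. As $W_{i-1,i}\le1$, \eqref{eq:short} holds with $\vartheta=(1-\kappa_1/2)^{1/3}$.
\end{proof}

Let $\cC$ be a set of pairs $(j,i)$ with $j<i$ and $i\ge0$, called \emph{cut pairs}. They will record the blocks $j$ whose effect on block $i$ may differ between two runs from the outset. Let $U_i$ be independent uniform variables, independent of $\bar N$. Define $\cD\subset\{0,1,\dots\}$ recursively by
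\begin{equation}\label{eq:D}
 i\in\cD\iff U_i\le\sum_{j\in\cD,\ j<i}W_{ji}+\sum_{j:\,(j,i)\in\cC}W_{ji}.
\end{equation}
This set will contain every block on which the runs disagree. The following is the key estimate.

\begin{lemma}[Peierls bound]\label{lem:peierls}
For every sufficiently large $R$ there are $c,C>0$ such that, for all $\cC$ and all $n\le\infty$,
\[
 \log\E\exp\Big(c\sum_{i\in\cD,\ i<n}(1+n_i)\Big)\le C\sum_{(j,i)\in\cC,\ i<n}\gamma_{i-j}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may take $n$ finite. We discard the cut pairs with $i\ge n$. For $A\subset\{0,\dots,n-1\}$,
\[
 \Pp(\cD\cap[0,n)=A\mid\bar N)\le\prod_{i\in A}\Big(\sum_{j\in A,\ j<i}W_{ji}+\sum_{j:\,(j,i)\in\cC}W_{ji}\Big).
\]
Expand the product. A term assigns to each $i\in A$ one incoming edge $(j,i)$, which is either an \emph{internal} edge or a \emph{cut} edge. The internal edges form a forest on $A$, whose roots are the vertices entered by cut edges. Call an edge \emph{short} if $i=j+1$ and \emph{long} otherwise. Let $d_j$ and $d'_j$ count the long internal edges and the long cut edges leaving $j\in\mathbb Z$.

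We first bound the expectation of one term, multiplied by $\prod_{i\in A}e^{c(1+n_i)}$, using H\"older's inequality with three factors in $L^3$. If $3c\le c_0$, then \eqref{eq:barN} gives
\[
 \Big\|\prod_{i\in A}e^{c(1+n_i)}\Big\|_3\le y^{|A|},\qquad y=e^{c(1+C_0R)} .
\]
The short edges enter distinct vertices, so \eqref{eq:short} applies to them. Suppose there are $b$ long edges, and let $V$ be the set of their endpoints, so that $|V|\le2b$. In their product, $x_j$ appears to the power $d_j+d_j'$, plus one if a long edge enters $j$. Apply $x^d\le d!\,(9/c_0)^de^{c_0x/9}$ to these three powers separately. With \eqref{eq:barN} this gives
\[
 \Big\|\prod_{\text{long}}x_ix_j\Big\|_3\le(9/c_0)^{2b}\prod_jd_j!\,d_j'!\ \Big(\E e^{c_0\sum_{j\in V}x_j}\Big)^{1/3}
 \le C_2^{\,b}\prod_jd_j!\,d_j'!,
\]
where $C_2$ does not depend on $R$. There is one edge for each vertex of $A$, so the expectation is at most
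\begin{equation}\label{eq:weight}
 \prod_{\text{short}}(y\vartheta)\prod_{\text{long}}(yC_2\gamma_{i-j})\prod_jd_j!\,d'_j! .
\end{equation}

Put $\vartheta'=(1+\vartheta)/2$ and $Z=2/(1-\vartheta')$. By \eqref{eq:epsR}, $2C_2\varepsilon_RZ^2\le1$ for large $R$. For such an $R$, choose $c$ so small that $y\le2$ and $y\vartheta\le\vartheta'$.

We now sum \eqref{eq:weight}, dropping the requirement that different branches use different vertices. Let $Z_l$ be the supremum over $j$ of the total weight of the internal trees of depth at most $l$ rooted at $j$. A vertex has at most one short child. Its long children form a set of some size $d$, and the factor $d!$ turns the sum over sets into a sum over ordered $d$-tuples. Hence $Z_0=1$ and
\[
 Z_{l+1}\le(1+\vartheta'Z_l)\sum_{d\ge0}(2C_2\varepsilon_RZ_l)^d .
\]
If $Z_l\le Z$, the right side is at most $(Z-1)/(1-1/Z)=Z$. So $Z_l\le Z$ for all $l$.

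Finally we sum in the same way over the cut edges leaving each $j$. Let $u_j\le\varepsilon_R$ be the sum of $\gamma_{i-j}$ over the long cut pairs $(j,i)$. Since $2C_2Zu_j\le1/2$, the total is at most
\[
 \prod_j\frac{1+Z\1_{\{(j,j+1)\in\cC\}}}{1-2C_2Zu_j}\le\exp\Big(C\sum_{(j,i)\in\cC}\gamma_{i-j}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forget} under Assumption~\ref{G}]
Fix a large $R$. Consider two runs of the rule from time $0$, in which the contribution of $B_j$ to the values $z_s$, $s\in B_i$, can differ only if $(j,i)\in\cC$, or if $j\ge0$ and the runs disagree on $B_j$. Given $\bar N$, couple them maximally block by block, letting the coupling fail on $B_i$ only when $U_i$ is below the total variation distance. By Lemma~\ref{lem:influence} and induction, they agree on every block outside $\cD$.

\emph{Existence and uniqueness.} Start the rule at time $-nR$. Let $\tau_n$ be the supremum, over all pairs of pasts contained in $\bar N$, of the total variation distance between the outcomes on $B_0$. It is nonincreasing in $n$. Take $\cC=\{(j,i):j<0\le i\}$. The set $\cD$ does not depend on the pasts, so stationarity of $\bar N$ gives $\E\tau_n\le\Pp(n\in\cD)$. By Lemma~\ref{lem:peierls}, Jensen's inequality and \eqref{eq:gammasum},
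\[
 \sum_{l<n}\E\tau_l\le C\delta(nR)=o(n).
\]
Hence $\tau_n\to0$ almost surely. As $R$ can be arbitrarily large and $\bar N$ is stationary, the same holds with any bounded interval in place of $B_0$.

Given $\bar N$, the laws of the runs started from the empty past at times $-nR$ therefore converge in total variation on bounded intervals. The limit follows the acceptance rule, since the acceptance probabilities are continuous on $\{0,1\}^{\bar N}$ for the product topology. Its restriction to $(-\infty,s]$ depends only on the points of $\bar N$ up to $s$. Averaging over $\bar N$ thus gives a solution. Any solution follows the rule given $\bar N$, so its conditional law is a mixture of runs started at $-nR$, for every $n$. It must then equal the same limit.

\emph{Parts (i) and (ii).} For (i), run $N'$ from the past of $N$ with its points in $(-\ell,0]$ removed, and take $\cC=\{(j,i):-\ell/R\le j<0\le i\}$. At most $\min(m,\ell/R,T/R)$ of these pairs have $i-j=m$ and $i<T/R$.

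For (ii), let $N'$ follow the rule restarted from the empty past at every nonnegative multiple of $T$. After averaging over $\bar N$, its intensity depends only on its own points since the last restart, so its pieces are independent copies of $N^0$. Let $\cC$ consist of the pairs of blocks separated by a restart. At most $n\min(m,T/R)$ of them have $i-j=m$ and $i<nT/R$.

In both cases $|N-N'|(B_i)\le n_i\1_{\{i\in\cD\}}$. Lemma~\ref{lem:peierls} and \eqref{eq:gammasum} finish the proof.
\end{proof}

\subsection{The long-run variance}

We apply the classical decomposition into martingale projections, as in \cite{Heyde}. Proposition~\ref{prop:forget} supplies the summability that it requires.

\begin{proposition}[Existence and positivity of the variance]\label{prop:var}
Under either assumption, $t^{-1}\Var N_t$ has a finite limit $\sigma^2$. If $\phi(0)>0$, then $\mu>0$ and $\sigma^2>0$.
\end{proposition}

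\begin{proof}
Fix $\ell\in R\N$ and take $\psi',N'$ from Proposition~\ref{prop:forget}(i), with $T=\infty$. Let $\nu$ be the signed random measure on $(-\ell,\infty)$ that equals $N$ on $(-\ell,0]$ and has density $m_{\psi_0}-m_{\psi'}$ on $(0,\infty)$. Then
\[
 |\nu|(0,\infty)\le\E\big[|N-N'|(0,\infty)\mid\cF_0\big].
\]
So $|\nu|(\R)\in L^2$ and $\E|\nu|(0,\infty)\le C\delta(\ell)$. Put $\eta=\nu-\E[\nu\mid\cF_{-\ell}]$. Since $\psi'$ is $\cF_{-\ell}$-measurable,
\[
 \eta(I)=\E[N(I)\mid\cF_0]-\E[N(I)\mid\cF_{-\ell}]\qquad\text{for bounded }I .
\]
Orthogonality of martingale increments, stationarity and triviality of $\cF_{-\infty}$ give
\[
 \Var N_t=\sum_{j\in\mathbb Z}\E\,\eta(j\ell,j\ell+t]^2
 =\E\iint\#\{j:x,y\in(j\ell,j\ell+t]\}\,\eta(\dd x)\eta(\dd y).
\]
After division by $t\ge\ell$, the integrand is at most $2/\ell$ and tends to $1/\ell$. By dominated convergence, $\sigma^2=\E[\eta(\R)^2]/\ell$.

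If $\phi(0)>0$, the empty process is not a solution, so $\mu>0$. Choose $\ell$ so large that $\E\nu(\R)\ge\mu\ell-C\delta(\ell)>0$. If $\sigma^2=0$, then $\nu(\R)$ is almost surely equal to an $\cF_{-\ell}$-measurable variable. It vanishes on $\{N(-\ell,0]=0\}$, an event whose conditional probability given $\cF_{-\ell}$ is almost surely positive. Hence $\nu(\R)=0$ almost surely, a contradiction.
\end{proof}

\section{Exponential moments and proof of the MDP}\label{sec:laplace}

Write $S(w)=\int w(s)(N(\dd s)-\mu\dd s)$ and $S_t=N_t-\mu t$. Fix $b_t$ as in \eqref{eq:scale} and put $\theta=b_t/t$. Then $\theta\to0$, and the speed is $\theta^2t\to\infty$. For a step function $f$ on $(0,1]$, extended by zero, let $f_t(s)=f(s/t)$. The MDP will follow from the next statement.

\begin{proposition}[Laplace asymptotics]\label{prop:laplace}
Under either assumption,
\begin{equation}\label{eq:bernstein}
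 \log\E e^{xS_t}\le Cx^2t\qquad(t\ge1,\ |x|\le c),
\end{equation}
and for every step function $f$,
\begin{equation}\label{eq:laplace}
 \lim_{t\to\infty}\frac1{\theta^2t}\log\E e^{\theta S(f_t)}=\frac{\sigma^2}2\norm f_2^2 .
\end{equation}
\end{proposition}

Call a family of random variables $\xi_t$ \emph{negligible} if $\limsup_t(\theta^2t)^{-1}\log\E e^{A\xi_t}\le0$ for every $A\in\R$. Sums of negligible families are negligible. If $\xi_t$ is negligible and $(\theta^2t)^{-1}\log\E e^{A\zeta_t}\to A^2v$ for all $A$, then the same limit holds for $\zeta_t+\xi_t$. This follows from H\"older's inequality with one exponent tending to $1$.

\subsection{The contractive case}

Let Assumption~\ref{C} hold. Take $N$ adapted to the filtration $(\cG_t)$ generated by $\Pi$, and put $M(\dd s)=N(\dd s)-\lambda_s\dd s$. Let $r=\sum_{n\ge1}(L|h|)^{*n}$, so that $\norm r_1=\rho/(1-\rho)$.

If $N^\psi$ and $N^{\psi'}$ are driven by the same Poisson measure, their discrepancies have mean density $d(t)=\E|\lambda_t^\psi-\lambda_t^{\psi'}|$, and $d\le L|\psi-\psi'|+L|h|*d$. As in \cite[Lemma 3.2]{WZ}, iteration and integration give
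\begin{equation}\label{eq:response}
 d\le r\ \text{ if }\psi'=\psi+h,\qquad\text{and}\qquad
 \int_0^Td\le\frac L{1-\rho}\int_0^T|\psi-\psi'|\ \text{ in general}.
\end{equation}
No sign condition is involved. Since $|m_\psi-m_{\psi'}|\le d$, the integral defining $\Gamma$ converges absolutely and $|\Gamma|\le\rho/(1-\rho)$.

We begin with a bound for stochastic integrals. For predictable $G$, write
\[
 K(G)=\int(e^{G_s}-1-G_s)\lambda_s\dd s,\qquad\cE(G)=\exp\Big(\int G\dd M-K(G)\Big).
\]

\begin{lemma}[Stochastic integrals]\label{lem:stoch}
Suppose that $|G_s|\le g(s)\le c$ for a deterministic $g\in L^2(\R)$ and a sufficiently small constant $c$. Then $\log\E\exp\int G\dd M\le C\norm g_2^2$. If $g$ has bounded support, then also $\E\cE(G)=1$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume bounded support. The stochastic exponential is a positive local martingale, so $\E\cE(2G)\le1$. By the Cauchy--Schwarz inequality,
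\[
 \Big(\E e^{\int G\dd M}\Big)^2\le\E e^{K(2G)}\le\E\exp\Big(4\int g^2\bar\lambda\dd s\Big).
\]
Now $\int g^2\bar\lambda\dd s=\bar a\norm g_2^2+\int w\dd\bar N$, where $w(v)=\int_0^\infty g(v+u)^2\bar h(u)\dd u$. We have $w\le c^2$ and $\int w\le\norm g_2^2$, so \eqref{eq:barN} gives the bound. Applying it to $2G$ stopped at any stopping time, and using $K\ge0$, shows that the local martingale is bounded in $L^2$. Its mean is therefore one.
\end{proof}

Every functional that is Lipschitz with respect to adding and removing points is such an integral.

\begin{lemma}[Representation and concentration]\label{lem:CO}
Let $w\ge0$ be bounded and integrable. Let $F$ be a measurable function of configurations $\omega$ with $\int w\dd\omega<\infty$, such that $|F(\omega)-F(\omega')|\le\int w\dd|\omega-\omega'|$. Then $F(N)-\E F(N)=\int G\dd M$ for a predictable $G$ with
\[
 |G_s|\le w(s)+\int_0^\infty w(s+u)r(u)\dd u .
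\]
Consequently, $\log\E e^{F(N)-\E F(N)}\le C\norm w_2^2$ if $\sup w\le c$. For $F(\omega)=\int f_t\dd\omega$,
\begin{equation}\label{eq:G}
 G_s=f_t(s)+\int_0^\infty f_t(s+u)(m_{\psi_s+h}-m_{\psi_s})(u)\dd u .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dom}, $F=F(N)$ is square integrable. The Clark--Ocone formula on Poisson space \cite{Wu,LP}, applied conditionally on $\cG_{-n}$, states that
\[
 F-\E[F\mid\cG_{-n}]=\int_{(-n,\infty)\times\R_+}\E[D_{s,z}F\mid\cG_{s-}]\,\big(\Pi(\dd s,\dd z)-\dd s\dd z\big).
\]
Here $D_{s,z}F$ is the change in $F$ caused by adding $(s,z)$ to $\Pi$, and the predictable version of the integrand is used. If $z>\lambda_s$, nothing changes. If $z\le\lambda_s$, a point is inserted at $s$, and the future changes from $N^{\psi_s}$ to $N^{\psi_s+h}$, driven by the same Poisson measure. So the integrand has the form $\1_{\{z\le\lambda_s\}}G_s$. The bound on $G$ follows from \eqref{eq:response}, and \eqref{eq:G} is immediate. Now let $n\to\infty$ and use Kolmogorov's zero--one law.

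The function that bounds $G$ has supremum at most $\sup w/(1-\rho)$ and $L^2$ norm at most $\norm w_2/(1-\rho)$. Lemma~\ref{lem:stoch} gives the concentration bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:laplace} under Assumption~\ref{C}]
Lemma~\ref{lem:CO} with $w=|x|\1_{(0,t]}$ gives \eqref{eq:bernstein}. We prove \eqref{eq:laplace} in three steps.

\emph{Step 1: martingale approximation.} Put $G^f_s=f_t(s)(1+\Gamma(\psi_s))$. By \eqref{eq:G}, $S(f_t)=\int G^f\dd M+\int e\dd M$, where
\[
 |e_s|\le\bar e(s):=\int_0^\infty|f_t(s+u)-f_t(s)|r(u)\dd u .
\]
The function $\bar e$ is bounded uniformly in $t$. By Minkowski's inequality and dominated convergence,
\[
 \norm{\bar e}_2\le\sqrt t\int_0^\infty\norm{f(\cdot+u/t)-f}_2\,r(u)\dd u=o(\sqrt t).
\]
By Lemma~\ref{lem:stoch}, $\theta\int e\dd M$ is negligible. Also $\E(\int e\dd M)^2=o(t)$. Taking $f=\1_{(0,1]}$, the isometry for stochastic integrals therefore gives
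\begin{equation}\label{eq:sigmaq}
 \sigma^2=\E q_0,\qquad q_s:=\lambda_s(1+\Gamma(\psi_s))^2 .
\end{equation}

\emph{Step 2: the bracket.} Let $\Gamma_T(\psi)=\int_0^T(m_{\psi+h}-m_\psi)$ and define the stationary processes
\[
 q_s^\pm=(\lambda_s\wedge T)(1+\Gamma_T(\psi_s))^2\pm\frac2{(1-\rho)^2}\Big((\lambda_s-T)^++\lambda_s\int_T^\infty r\Big).
\]
Then $q^-\le q\le q^+$, and $\E(q_0^+-q_0^-)\to0$ as $T\to\infty$. By \eqref{eq:response}, $\Gamma_T$ is bounded and is Lipschitz for the norm of $L^1(0,T)$. Hence, as a function of the configuration, $q^\pm_s$ changes by at most $\int_{(-\infty,s)}\chi_T(s-v)|\omega-\omega'|(\dd v)$, where
\[
 \chi_T(u)=C_T\Big(|h(u)|+\int_u^{u+T}|h|\Big).
\]
This function is integrable without any moment condition on $h$. For fixed $A$ and $T$, the functional $A\theta^2\int f_t^2q^\pm\dd s$ thus satisfies Lemma~\ref{lem:CO} with $\sup w=O(\theta^2)$ and $\norm w_2^2=O(\theta^4t)$. Using $q^+$ for $A>0$ and $q^-$ for $A<0$, we obtain
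\[
 \limsup_{t\to\infty}\frac1{\theta^2t}\log\E\exp\Big(A\theta^2\int f_t^2(q_s-\sigma^2)\dd s\Big)\le|A|\,\norm f_2^2\,\E(q_0^+-q_0^-).
\]
Letting $T\to\infty$ shows that $\theta^2\int f_t^2(q_s-\sigma^2)\dd s$ is negligible. Since $G^f$ is uniformly bounded, $K(A\theta G^f)=(1+O(\theta))\frac12A^2\theta^2\int f_t^2q\dd s$, with a deterministic bound on the $O(\theta)$ term. So, with $v=\frac12\sigma^2\norm f_2^2$,
\begin{equation}\label{eq:K}
 K(A\theta G^f)-A^2v\,\theta^2t\quad\text{is negligible for every }A .
\end{equation}

\emph{Step 3: conclusion.} Let $\zeta=\theta\int G^f\dd M$, and let $\alpha,\alpha'>1$ be conjugate exponents. The stochastic exponentials have mean one, so H\"older's inequality gives
\[
 \E e^\zeta\le\Big(\E e^{(\alpha'/\alpha)K(\alpha\theta G^f)}\Big)^{1/\alpha'},\qquad
 1\le\big(\E e^\zeta\big)^{1/\alpha}\Big(\E e^{-\alpha'K(\theta G^f/\alpha)}\Big)^{1/\alpha'}.
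\]
By \eqref{eq:K}, all limit points of $(\theta^2t)^{-1}\log\E e^\zeta$ lie in $[v/\alpha,\alpha v]$. Let $\alpha\downarrow1$. The same applies to every multiple of $f$, so Step 1 gives \eqref{eq:laplace}.
\end{proof}

\subsection{The case of subcritical growth}

Let Assumption~\ref{G} hold, so that $\delta(T)=o(\sqrt T)$. We use the Orlicz norm
\[
 \norm Y_*=\inf\{u>0:\E e^{|Y|/u}\le2\}.
\]
By Jensen's inequality, a bound $\log\E e^{c|Y|}\le A$ with $A\ge1$ implies $\norm Y_*\le CA/c$. If $\E Y=0$, $\norm Y_*\le u$ and $|x|\le1/(4u)$, then
\begin{equation}\label{eq:taylor}
 \log\E e^{xY}\le Cx^2u\norm Y_2,\qquad\log\E e^{xY}=\tfrac12x^2\E Y^2+O(|x|^3u^3).
\end{equation}
Both follow from Taylor's formula. For the first, use $\E[Y^2e^{|xY|}]\le\norm Y_2\norm{Ye^{|xY|}}_2$.

For $T\in R\N$ put $X_T=N^0_T-\E N^0_T$. Proposition~\ref{prop:forget}(i) with $\ell=\infty$ gives a coupling in which $\norm{S_T-X_T}_*\le C\delta(T)$. By Proposition~\ref{prop:var},
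\begin{equation}\label{eq:varX}
 \E X_T^2/T\to\sigma^2,\qquad\norm{X_T}_2\le C\sqrt T .
\end{equation}
Next let $w=\sum_{i<n}w_i\1_{(iT,(i+1)T]}$. Proposition~\ref{prop:forget}(ii) and Jensen's inequality give independent copies $X^{(i)}_T$ of $X_T$ such that
\begin{equation}\label{eq:split}
 S(w)=\sum_{i<n}w_iX_T^{(i)}+\xi,\qquad
 \log\E e^{|x\xi|}\le C|x|\norm w_\infty n\delta(T)\quad\text{if }|x|\norm w_\infty\le c .
\end{equation}
Indeed, $|\xi|\le\norm w_\infty(D+\E D)$ with $D=|N-N'|(0,nT]$. This splitting upgrades the variance bound to an exponential one.

\begin{lemma}[Exponential tails on the diffusive scale]\label{lem:orlicz}
There is an integer $n_0\ge2$ such that $\norm{X_T}_*\le C\sqrt T$ for all $T$ in $\cT=\{Rn_0^j:j\ge0\}$. Moreover, $\norm{S_t}_*\le C\sqrt{t\vee1}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Put $u(T)=\norm{X_T}_*/\sqrt T$, which is finite. By \eqref{eq:taylor} and \eqref{eq:varX},
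\[
 \log\E\exp\Big(x\sum_{i<n}X_T^{(i)}\Big)\le Cx^2nTu(T)\qquad\text{for }|x|\le\frac1{4u(T)\sqrt T}.
\]
The sum therefore has Orlicz norm at most $C(\sqrt{nTu(T)}+u(T)\sqrt T)$. By \eqref{eq:split} and the coupling of $S_{nT}$ with $X_{nT}$, the norm $\norm{X_{nT}}_*$ exceeds this by at most $Cn\delta(T)\le Cn\sqrt T$. Hence
\[
 u(nT)\le C_3\big(\sqrt{u(T)}+u(T)/\sqrt n+\sqrt n\big),
\]
with $C_3$ independent of $n$ and $T$. Choose $n_0\ge2$ with $C_3/\sqrt{n_0}\le1/4$. Then $u(n_0T)\le u(T)/2+C$, so $u$ is bounded on $\cT$.

It follows that $\norm{S_T}_*\le C\sqrt T$ on $\cT$. For general $t$, expand $\lfloor t/R\rfloor$ in base $n_0$ and use stationarity and the triangle inequality. The remaining interval, of length less than $R$, is controlled by \eqref{eq:barN}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:laplace} under Assumption~\ref{G}]
Let $c_1$ be a small constant. If $x^2t\le c_1$, then \eqref{eq:bernstein} follows from \eqref{eq:taylor} and Lemma~\ref{lem:orlicz}. Otherwise, for small $|x|$, let $T$ be the largest element of $\cT$ with $x^2T\le c_1$, and let $n=\lfloor t/T\rfloor$. Split $S_t$ into the two terms of \eqref{eq:split} for $w=\1_{(0,nT]}$ and the increment over $(nT,t]$. H\"older's inequality with three factors gives
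\[
 \log\E e^{xS_t}\le C\big(x^2nT+|x|n\sqrt T+x^2T\big)\le Cx^2t,
\]
because $T\le t$ and $|x|\sqrt T\ge\sqrt{c_1/n_0}$.

For \eqref{eq:laplace}, put $\epsilon=\sup_{s\ge1/\theta}\delta(s)/\sqrt s$. Then $\epsilon\to0$ and $\epsilon\ge\sqrt\theta$. Let $T$ be the largest element of $\cT$ with $\theta^2T\le\epsilon$. For large $t$ we have $T\ge\epsilon/(n_0\theta^2)\ge1/\theta$. Therefore
\begin{equation}\label{eq:choice}
 T\to\infty,\qquad\theta\sqrt T\to0,\qquad\frac Tt\to0,\qquad
 \frac{\delta(T)}{\theta T}\le\frac\epsilon{\theta\sqrt T}\le\sqrt{n_0\epsilon}\to0 .
\end{equation}
Take $n=\lfloor t/T\rfloor$ and $w_i=f_t((i+1)T)$ in \eqref{eq:split}. The difference $f_t-w$ is a combination, with bounded coefficients, of a bounded number of indicators of intervals of length at most $T$. So $\norm{\theta S(f_t-w)}_*=O(\theta\sqrt T)\to0$, and this term is negligible. The term $\theta\xi$ is negligible too, since $\theta n\delta(T)=o(\theta^2t)$ by \eqref{eq:choice}. Finally, by \eqref{eq:taylor}, \eqref{eq:varX} and Lemma~\ref{lem:orlicz},
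\[
 \sum_{i<n}\log\E e^{\theta w_iX_T}=\frac{\theta^2}2\E X_T^2\sum_{i<n}w_i^2+O\big(n(\theta\sqrt T)^3\big)
 =\theta^2t\Big(\frac{\sigma^2}2\norm f_2^2+o(1)\Big).
\]
The same holds for every multiple of $f$, and \eqref{eq:laplace} follows.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
The bound on $\Gamma$ follows from \eqref{eq:response}, and the formula is \eqref{eq:sigmaq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\phi(0)=0$, the empty process is a solution. In view of Propositions~\ref{prop:forget} and~\ref{prop:var}, only the LDP for $\phi(0)>0$ remains to be proved.

Let $Y_t^m$ be the piecewise linear interpolation of $Y_t$ at the points $j/m$. By \eqref{eq:laplace} and the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the $m$ increments of $Y_t^m$ satisfy the LDP with speed $b_t^2/t$ and rate $m\sum_jx_j^2/(2\sigma^2)$. Thus $Y_t^m$ satisfies the LDP with rate $\cI_m$, equal to $\cI$ on the polygons with these nodes and infinite elsewhere.

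We claim that, for every $\varepsilon>0$,
\begin{equation}\label{eq:modulus}
 \lim_{m\to\infty}\limsup_{t\to\infty}\frac t{b_t^2}\log\Pp\Big(\sup_{s\le t/m}|S_s|>\varepsilon b_t\Big)=-\infty .
\end{equation}
Put $l=t/m$, and let $J$ be the least integer with $\mu l2^{-J}\le\varepsilon b_t/2$. For large $t$ we have $J\ge1$, $2^J=O(t/b_t)$ and $l2^{-J}\ge1$. Since $N_s$ is nondecreasing, the supremum exceeds the maximum over the grid of mesh $l2^{-J}$ by at most $\varepsilon b_t/2$. Each grid value is a sum of at most one dyadic increment from each level $j=0,\dots,J$. On the event in \eqref{eq:modulus}, some increment of some level $j$ therefore exceeds $\varepsilon b_t/(4(j+1)^2)$ in absolute value.

By \eqref{eq:bernstein}, $\Pp(|S_s|>x)\le2\exp(-c\min(x^2/s,x))$ for $s\ge1$. Using $2^j/(j+1)^4\ge c(j+1)$, we bound the probability in \eqref{eq:modulus} by
\[
 \sum_{j=0}^J\Big(2e^{-c\varepsilon^2mb_t^2/t}\Big)^{j+1}+2^{J+2}\exp\Big(-\frac{c\varepsilon b_t}{(J+1)^2}\Big).
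\]
The first term contributes at most $-c\varepsilon^2m$ to the upper limit. The second contributes $-\infty$, because $J=O(\log(t/b_t))$ and $t/b_t\to\infty$. This proves \eqref{eq:modulus}.

By stationarity and a union bound, the $Y_t^m$ are exponentially good approximations of $Y_t$. By \cite[Theorem 4.2.16]{DZ}, $Y_t$ satisfies the LDP with rate
\[
 I(f)=\sup_{\varepsilon>0}\liminf_{m\to\infty}\inf_{\norm{g-f}_\infty<\varepsilon}\cI_m(g),
\]
provided that $I$ is good and $\inf_FI\le\limsup_m\inf_F\cI_m$ for closed sets $F$. The function $\cI$ is good and $\cI_m\ge\cI$, so $I\ge\cI$. If $\cI(f)<\infty$, the interpolations $f^m$ converge uniformly to $f$ and $\cI_m(f^m)\le\cI(f)$, so $I\le\cI$. Hence $I=\cI$, and both provisos hold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:empty}]
Apply Proposition~\ref{prop:forget}(i) with $\ell=\infty$ and $T=R\lceil t/R\rceil$. It gives
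\[
 \Pp\big(|N-N^0|(0,t]>\varepsilon b_t\big)\le\exp\big(C\delta(t)-c\varepsilon b_t\big).
\]
Since $\delta(t)=o(b_t)$ and $b_t^2/t=o(b_t)$, the two families of paths are exponentially equivalent. They satisfy the same LDP by \cite[Theorem 4.2.13]{DZ}. If $H\in L^2$, then $\delta(t)=O(\sqrt t)=o(b_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take a unit Poisson process on $\R$. For each pair of its points $s<t$, independently, draw an edge from $s$ to $t$ with probability $1-e^{-h(t-s)}$. Let $N$ consist of the points $s_0$ at the end of an infinite path $\cdots\to s_2\to s_1\to s_0$. A Poisson point belongs to $N$ exactly when it receives an edge from an earlier point of $N$, and $N|_{(-\infty,t)}$ is determined by the graph before time $t$. So $N$ is a stationary solution of \eqref{eq:model}.

We show that $N$ is not empty by a renormalization in the manner of Newman and Schulman \cite{NS}. Choose an integer $m$ such that $Q=2m+2$ satisfies $m^2\ge2Q^{1+\alpha}$. Choose $\ell_0\ge1$ with $e^{-\ell_0}\le Q^{-2}/4$, and put $\ell_n=\ell_0Q^n$. An interval of length $\ell_n$ is \emph{good} if it contains a point with at least $m^n$ ancestors and $m^n$ descendants, counting itself, in the graph restricted to that interval. The leftmost such point is its \emph{hub}. Let $\pi_n$ be the probability that the interval is not good.

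Consider two disjoint good intervals, each of length $\ell_n$ or $\ell_{n+1}$, within a window of length $2\ell_{n+1}$. Given their restricted graphs, the probability that no path leads from the earlier hub to the later one is at most
\begin{equation}\label{eq:link}
 \exp\big(-m^{2n}h(2\ell_{n+1})\big)\le e^{-\Lambda'2^n},\qquad\Lambda'=\Lambda(2\ell_0Q)^{-1-\alpha}.
\end{equation}
Divide an interval of length $\ell_{n+1}$ into $Q$ equal parts. Suppose that at most one part fails to be good, and that any two hubs are joined by a path within the interval. Then the $(m+1)$th hub has at least $m^{n+1}$ ancestors and $m^{n+1}$ descendants. Hence
\[
 \pi_{n+1}\le Q^2\pi_n^2+Q^2e^{-\Lambda'2^n}.
\]
Take $\Lambda$ so large that the last term is at most $Q^{-2}2^{-n-4}$ for all $n$. Induction gives $\pi_n\le Q^{-2}2^{-n-2}$. By \eqref{eq:link} and the Borel--Cantelli lemma, almost surely for all large $n$ the interval $I_n=(-2\ell_n,-\ell_n]$ is good and a path leads from the hub of $I_{n+1}$ to that of $I_n$. These paths form an infinite one, so $\mu>0$.

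Since $\phi(z)\le z^+$, Jensen's inequality gives
\[
 \Pp(N_t=0)=\E\exp\Big(-\int_0^t\phi(\psi_0(u))\dd u\Big)\ge\exp\Big(-\mu\int_0^t\!\int_u^\infty h(s)\dd s\dd u\Big)\ge e^{-Ct^{1-\alpha}}
\]
for $t\ge1$. On this event $Y_t(1)=-\mu t/b_t$, which tends to $-\infty$. If $b_t\gg t^{1-\alpha/2}$, it follows that $(t/b_t^2)\log\Pp(Y_t(1)\le-x)\to0$ for every $x$. A rate function would then have infimum zero on each closed set $\{f:f(1)\le-x\}$, so its level sets could not be compact.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The contraction condition of Br\'emaud and Massouli\'e implies the functional MDP on every moderate scale, with no further hypothesis on the rate or the kernel. Contraction can in turn be exchanged for subcritical growth and a tail condition on the kernel. For rates that may vanish, the first moment is the optimal power moment.

Two questions are left open. The first is whether $H\in L^2$ is optimal when $\inf\phi>0$. The corresponding exponent is optimal for uniqueness of general $g$-measures \cite{BHS}, but those examples are not of Hawkes type. The second is whether the first moment can be weakened when $\phi(0)>0$ but $\inf\phi=0$, a case that neither Assumption~\ref{G}(b) nor Theorem~\ref{thm:sharp} addresses.

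\end{document}
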